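# Nonlinear Shape Constraints in Deconvolution: Sharp Confidence Statements and the Limits of Linearization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study confidence statements in moderately ill-posed deconvolution for shape constraints that are nonlinear in the unknown density, such as curvature bounds or log-concavity. Validity does not rest on a prior smoothness bound. On the real line, nonlinearity turns out to cost nothing. One multiscale confidence region, valid for every sample size, gives simultaneous statements for all nonlinear differential inequalities. Under a growth condition, its detection boundary is that of the linearized constraint, including the constant, and no test can improve it. In higher dimensions linearization can fail. For every dimension and every degree of ill-posedness, we determine the exponent of the sample size needed to certify negative mean curvature on a small ball. Beyond an explicit threshold it is strictly larger than the exponent for the Laplacian. This happens in the plane under Laplace errors, and from dimension five on even without errors.

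## 1. Introduction

Let
$$Y_i=X_i+\epsilon_i,\qquad i=1,\dots,n,\tag{1}$$
where all variables are independent and take values in $\mathbb R^d$. The $X_i$ have an unknown density $f$. The $\epsilon_i$ have a known law $P_\epsilon$ whose Fourier transform decays polynomially. We seek statements of the form "this shape constraint is violated somewhere in this window". They should hold simultaneously for all windows and should not rely on bounds for the derivatives of $f$.

Schmidt-Hieber, Munk and Dümbgen [16] obtained such statements for $d=1$ when the constraint is a linear (pseudo-)differential inequality. Linearity is essential to their method: the operator is moved onto a kernel, and the resulting local average of $f$ has an unbiased estimator. Many constraints of interest are not linear. The closing section of [16] names curvature as an example for which only linearizations are available, and leaves the nonlinear case open.

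We ask whether linearization gives the right answer. On the line it does, to the exact constant, for a broad class of operators of any order (Theorem 2). For the mean curvature in dimension $d\ge2$ it can give the wrong power of the sample size, and we find the right one (Theorem 3).

### 1.1. Example: Curvature under Laplace errors

Let $d=1$, let the errors have density $e^{-|x|}/2$, and let $g$ be the density of $Y_1$. Consider the curvature
$$\mathcal Nf=\frac{f''}{(1+f'^2)^{3/2}}.$$
Plugging in an estimate of $f'$ does not give valid statements, because a narrow wiggle can change $f'$ arbitrarily without being visible in the data. Nevertheless, we construct bounds $b_+(t,h)$ such that, with probability at least $1-\alpha$, every interval $[t,t+h]\subset[0,1]$ contains a point where $\mathcal Nf\le b_+(t,h)$. If $h\to0$ and $nh^9/\log(1/h)\to\infty$, then
$$b_+(t,h)\le\max_{[t,t+h]}\mathcal Nf+\frac{5040+o_P(1)}{(1+f'(t)^2)^{3/2}}\sqrt{\frac{2g(t)\log(1/h)}{nh^9}}.$$
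This is the bound one would get for the linear operator $f''$ if the slope were known. Neither the rate nor the constant $5040$ can be improved by any method.

Now take Laplace errors in $\mathbb R^3$. If the Laplacian of $f$ is at most $-1$ on a ball of radius $h$, then about $h^{-11}$ observations suffice to certify that it is negative somewhere in the ball. For the mean curvature, $h^{-77/6+o(1)}$ observations are needed, although the two operators almost coincide near a mode of a smooth density.

### 1.2. Nonlinear operators and multiscale analysis

To refute a constraint, we must exclude every density $\tilde f$ that satisfies it. The data control only local averages of $\tilde f-f$, which by itself says nothing about a nonlinear expression in the derivatives of $\tilde f$.

In dimension one the constraint supplies the missing regularity. A solution of a one-sided differential inequality that is close to $f$ on average must be close to $f$ in $C^{m-1}$, where $m$ is the order of the inequality. Linearization is then legitimate on the set of densities that have to be excluded.

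In higher dimensions this mechanism breaks down. A surface of non-negative mean curvature can contain many deep, narrow wells. Placed at random on a convex plateau, they give a density whose local averages are concave. The sample size is then governed by the cost of detecting the wells.

### 1.3. Comparison with related work

Sharp multiscale tests of qualitative hypotheses go back to Dümbgen and Spokoiny [7] in white noise, and to Dümbgen and Walther [8] for densities and failure rates without errors. In inverse problems, [16] was followed by Eckle, Bissantz and Dette [9] on directional derivatives, and by Proksch, Werner and Munk [14] on general dictionaries, with optimality results. Benjrada, Durot and Lando [1] treat concave distribution functions under measurement error. These inverse-problem results all concern linear constraints.

For direct observations, Walther, Ali, Shen and Boyd [18] construct confidence bands assuming log-concavity. Chacón and Fernández Serrano [2] introduce mean curvature bumps and study plug-in estimators under smoothness conditions. We know of no earlier optimality theory for nonlinear differential constraints in deconvolution, and of no earlier minimax result for the mean curvature.

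Several ideas are borrowed.

- Reading many qualitative statements off one confidence region is due to Donoho [6] and to Davies, Kovac and Meise [4].
- Theorem 1 is a statistical counterpart of the functional limit laws of Deheuvels and Mason [5].
- The lower bounds use Ingster's mixture method [10].
- Assumption 2 is related to Nagumo's growth condition [12], and Lemma B.3 contains a De Giorgi type argument.
- The wells resemble the perforations of Cioranescu and Murat [3].

Section 2 constructs the confidence region. Sections 3 and 4 apply it to nonlinear constraints on the line. Section 5 treats the mean curvature, and Section 6 discusses open points. Proofs are collected in the appendices.

*Notation.* We write $\hat u(\xi)=\int e^{-i\xi\cdot x}u(x)\,dx$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $\varphi_\epsilon(\xi)=\mathbb Ee^{i\xi\cdot\epsilon_1}$ and $Ku=u*P_\epsilon$. For $d=1$ and real $s$, put
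$$|u|_s^2=\frac1{2\pi}\int|\xi|^{2s}|\hat u(\xi)|^2d\xi.$$
Positive and negative parts are $u_+$ and $u_-$, and $B_R$ is the closed ball of radius $R$ about the origin. Constants $c,C>0$ may change from line to line. Probabilities of events involving uncountable suprema are inner or outer probabilities, as appropriate.

## 2. A general multiscale confidence region

The following assumption is in force throughout.

**Assumption 1.** There is an $r\ge0$ such that $|\varphi_\epsilon(\xi)|\ge c\langle\xi\rangle^{-r}$ and $|\partial^{\mathbf k}\varphi_\epsilon(\xi)|\le C_{\mathbf k}\langle\xi\rangle^{-r-|\mathbf k|}$ for all multi-indices $\mathbf k$. If $d=1$, then $\xi^r\varphi_\epsilon(\xi)$ converges as $\xi\to+\infty$, and $1/A$ denotes the modulus of the limit.

This covers exponential, Gamma and $\chi^2$ errors, Laplace errors in any dimension ($r=2$), and direct observations ($r=0$). In Sections 2–4 we take $d=1$.

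Fix $\chi\in C_c^\infty(-1,3)$ with $\chi=1$ on $[0,2]$. Let $e_1,e_2,\dots$ be the functions $1,\cos(\pi x/2),\sin(\pi x/2),\cos(\pi x),\dots$. Let $\phi_1,\phi_2,\dots$ enumerate the finite rational combinations of the $\chi e_i$, with $\phi_{2i-1}=\chi e_i$. For $\lambda=(j,l,k)$ with $j\ge0$, $0\le l<2^j$ and $k\ge1$, define
$$\phi_\lambda(x)=\phi_k(2^jx-l),\qquad\hat\psi_\lambda=\hat\phi_\lambda/\varphi_\epsilon,\qquad L_\lambda=\log\frac{2^{j+2}(j+1)(j+2)k(k+1)}\alpha.$$
Let $\bar\psi_\lambda$ and $\hat V_\lambda$ be the sample mean and the unbiased sample variance of the $\psi_\lambda(Y_i)$, and put
$$d_\lambda=\sqrt{\frac{2\hat V_\lambda L_\lambda}n}+\frac{14\|\psi_\lambda\|_\infty L_\lambda}{3(n-1)}.$$
The confidence region is
$$\mathcal C_n=\Big\{\text{densities }\tilde f:\ \Big|\int\phi_\lambda\tilde f-\bar\psi_\lambda\Big|\le d_\lambda\text{ for all }\lambda\Big\}.$$

For asymptotic statements, let $f_0$ be a bounded continuous density that is positive on $[0,1]$, and put $g_0=Kf_0$. The data are generated by densities $f_n$ with $\|f_n-f_0\|_\infty\to0$. We consider windows $I_n=[t_n,t_n+h]\subset[0,1]$ with $h=h_n\to0$, and assume that
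$$a_n(t)=A\sqrt{\frac{2g_0(t)\log(1/h)}{nh^{2r+1}}}\to0.$$
By Lemma B.1, $g_0$ is bounded away from zero on $[0,1]$. A candidate $\tilde f$ is compared with the truth through
$$Z_n(\tilde f)(x)=\frac{(\tilde f-f_n)(t_n+hx)}{a_n(t_n)}.$$

**Theorem 1.**

(i) *For every density $f$ and every $n\ge2$, $\mathbb P_f(f\in\mathcal C_n)\ge1-\alpha$.*

(ii) *For every $\phi\in C_c^\infty(0,1)$,*
$$\sup_{\tilde f\in\mathcal C_n}\Big|\int\phi\,Z_n(\tilde f)\Big|\le|\phi|_r+o_P(1).$$

(iii) *For every $\vartheta\in(0,1)$ there is an integer $N>r$ with the following property. Let $u=v^{(N)}$ with $v\in C_c^\infty(\mathbb R)$ and $|u|_{-r}<\vartheta$, and let $J\subset(0,1)$ be a nondegenerate compact interval. For any level $\alpha$ tests of $f=f_0$ there are $t_n\in J$ such that the power against $f_0+a_n(t_n)u((\cdot-t_n)/h)$ is at most $\alpha+o(1)$.*

Thus the magnified region lies asymptotically in the unit ball of $|\cdot|_{-r}$, and a smooth perturbation from the interior of this ball, at an unknown location, cannot be detected. The region uses no information on scale or shape. It therefore serves all constraints at once, including those chosen after looking at the data.

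## 3. Testing nonlinear shape constraints

Let $m\ge1$ and
$$\mathcal Nf(x)=F\big(x,f(x),\dots,f^{(m)}(x)\big).$$
Here $F$ is continuously differentiable on $[0,1]\times(0,\infty)\times\mathbb R^m$, and its derivative $\partial_mF$ in the last argument does not vanish. Define
$$b_+(t,h)=\sup\Big\{\min_{[t,t+h]}\mathcal N\tilde f:\ \tilde f\in\mathcal C_n\text{ is positive and }C^m\text{ on }[t,t+h]\Big\}.$$
The hypothesis "$\mathcal Nf\ge b$ on $[t,t+h]$" is rejected if $b_+(t,h)<b$. By Theorem 1(i), the probability of any false rejection, over all $F,b,t,h$, is at most $\alpha$. The issue is whether these tests have power.

**Assumption 2.** For every $b\in\mathbb R$, at least one of the following holds.

(N1) There are $T\in C^m(0,\infty)$ with $T'\ne0$ and a continuous $\Theta:\mathbb R\to[1,\infty)$ such that $\mathcal Nf(x)\ge b$ implies
$$y^{(m)}(x)\ge-\Theta\big(y^{(m-1)}(x)\big),\qquad y=T\circ f.$$

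(N2) There are a constant $C$ and a sign $\varsigma$ such that $\mathcal Nf(x)\ge b$ implies
$$\varsigma f^{(m)}(x)\ge-C\Big(1+\sum_{j<m}|f^{(j)}(x)|^{(m+1)/(j+1)}\Big).$$

**Example 1.** Condition (N1) puts no restriction on the growth of $\Theta$. It holds, for both $F$ and $-F$, in the following cases:

- the curvature, with $T=\pm\mathrm{id}$;
- $(\log f)^{(m)}$, which includes log-concavity and bounds on the score function;
- $(f^s)''$ with $s\ne0$, which gives $s$-concavity;
- every first order operator for which $F(x,z,\cdot)$ maps onto $\mathbb R$, with $T=\pm\log$.

Condition (N2) covers all linear differential operators of the above form, and their polynomial perturbations up to the stated degrees.

For the power analysis, assume in addition that $f_n\to f_0$ in $C^m[0,1]$ and that $\sigma_n(t)=a_n(t)h^{-m}\to0$. Put
$$w_n(t)=\big|\partial_mF\big(t,f_0(t),\dots,f_0^{(m)}(t)\big)\big|\,A\sqrt{\frac{2g_0(t)\log(1/h)}{nh^{2m+2r+1}}}.$$
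A violation of the constraint is described by a profile $p\in C[0,1]$. Its strength is
$$S(p)=\sup\Big\{\int p\phi:\ \phi\in C_c^\infty(0,1),\ \phi\ge0,\ |\phi|_{m+r}\le1\Big\}.$$

**Theorem 2.**

(i) *Suppose that Assumption 2 holds and $S(p)>1$. If*
$$\mathcal Nf_n(t_n+hx)\le b_n-w_n(t_n)p(x),\qquad x\in[0,1],$$
*then $\mathbb P_{f_n}\big(b_+(t_n,h)<b_n\big)\to1$.*

(ii) *Suppose that $S(p)<1$, and let $J$ be as in Theorem 1. For any level $\alpha$ tests of $f=f_0$ there are $t_n\in J$ and densities $f_n\to f_0$, uniformly and in $C^m[0,1]$, such that*
$$\mathcal Nf_n(t_n+hx)\le\mathcal Nf_0(t_n+hx)-w_n(t_n)p(x),\qquad x\in[0,1],$$
*and the power against $f_n$ is at most $\alpha+o(1)$.*

The detection boundary is therefore $S(p)=1$ for every profile. It depends on $F$ only through the leading coefficient of the linearization at the true density. Some growth condition is indispensable.

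**Example 2.** Let $\mathcal Nf=f''+f^q$. For $0<q\le3$, condition (N2) holds. For $q>3$, no test of "$\mathcal Nf\ge b$ on $I$" has power above its level at any density $f$ that is positive and $C^2$ on $[0,1]$. This is true for every $n$, every $b$ and every compact interval $I\subset(0,1)$.

To see this, let $B=|b|+\max_{[0,1]}|f''|+1$ and $s_0(x)=B\operatorname{dist}(x,\ell\mathbb Z)^2$. Fix an even $C^2$ function $\kappa$ on $[-1,1]$ with $\kappa(0)=1$, $\kappa(1)<0$, and $\kappa''\ge1$ wherever $\kappa\le1/2$. Near each corner $x_i$ of $s_0$, replace $s_0$ by its maximum with $H\kappa(H^\gamma(x-x_i))$, where $1<\gamma<(q-1)/2$. For large $H$ the resulting function $s$ satisfies $s''\ge B-s^q$ in the sense of distributions. Its integral over $I$ is arbitrarily small if $\ell$ is small and $H$ is large. Mollify $s$, add it to $f$ on $I$, and remove the same mass outside $I$. This gives members of the hypothesis that are arbitrarily close to $f$ in $L^1$.

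## 4. Confidence statements and the optimal kernel

Define $b_-(t,h)$ as $b_+(t,h)$, with $\inf\max$ in place of $\sup\min$. Suppose that $f$ is positive and $C^m$ on $[0,1]$. With probability at least $1-\alpha$, simultaneously for all $F,t,h$,
$$\min_{[t,t+h]}\mathcal Nf\le b_+(t,h),\qquad\max_{[t,t+h]}\mathcal Nf\ge b_-(t,h).$$
In particular, the graph of $\mathcal Nf$ meets every non-empty rectangle $[t,t+h]\times[b_-,b_+]$. These are the confidence rectangles of [16], now for nonlinear operators.

Their height is determined by $S(1)$. Let $s=m+r$, and let $\phi^*$ be the $\mathrm{Beta}(s+1,s+1)$ density. It is known that
$$(-\Delta)^s\big(x(1-x)\big)_+^s=\Gamma(2s+1)\quad\text{on }(0,1).$$
This is elementary for integer $s$; for other $s$, see [15, Lemma 2.2]. Hence the inner product of $\phi^*$ and $\phi\in C_c^\infty(0,1)$ that belongs to $|\cdot|_s$ equals $c_s^2\int\phi$, where
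$$c_s^2=\frac{\Gamma(2s+1)\Gamma(2s+2)}{\Gamma(s+1)^2}.$$
Shrinking and mollifying shows that $\phi^*$ is a limit in $H^s$ of non-negative test functions. So $|\phi^*|_s=c_s$, and the Cauchy–Schwarz inequality gives $S(1)=1/c_s$.

**Corollary 1.** *In the setting of Theorem 2, suppose that $F$ and $-F$ satisfy Assumption 2. Then*
$$b_+(t_n,h)\le\max_{I_n}\mathcal Nf_n+\big(c_{m+r}+o_P(1)\big)w_n(t_n),$$
$$b_-(t_n,h)\ge\min_{I_n}\mathcal Nf_n-\big(c_{m+r}+o_P(1)\big)w_n(t_n).$$
*Conversely, let $\mathcal Nf_0$ be constant on a nondegenerate interval, and let $b_+'$ be any upper bounds with simultaneous level $1-\alpha$. For every $c<c_{m+r}$ there are $f_n\to f_0$ and windows $I_n$ such that*
$$\limsup_n\ \mathbb P_{f_n}\Big(b_+'(t_n,h)\le\max_{I_n}\mathcal Nf_n+c\,w_n(t_n)\Big)\le\alpha.$$

*Proof.* Apply Theorem 2 to constant profiles. For the converse, use the test that rejects if $b_+'$ falls below the constant value of $\mathcal Nf_0$ on some window inside that interval. ∎

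For integer $m+r$, the beta kernel was found in [16] by optimizing over kernels. Corollary 1 shows that its constant is optimal among all procedures, for linear and nonlinear constraints alike. The value in Section 1.1 is $c_4=5040$.

## 5. Mean curvature in higher dimensions

Let $d\ge2$ and
$$\mathcal Hf=\operatorname{div}\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}.$$
Fix $\beta\ge0$, $\Gamma\ge3$ and an integer $k$. Among the densities bounded by $\Gamma$, consider the following hypotheses.

- $H_0$: $f$ is $C^2$ on $B_h$, and $\mathcal Hf\ge0$ on $B_h$.
- $H_1$: the derivatives of $f$ up to order $k$ are bounded by $\Gamma$ on $B_h$, and $\mathcal Hf\le-h^\beta$ on $B_h$.

As before, smoothness bounds enter only the statement about power. Let $n^*(h)$ be the smallest sample size for which some test has both error probabilities at most $1/4$. Define
$$\theta=\min\Big\{1,\ \frac32-\frac{2r}d\Big\},$$
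$$\gamma_0=4+2\beta+d+2r,\qquad\gamma_1=4r+\frac{3d}2+\max\{\theta,(2+\beta)\theta\},\qquad\gamma_2=4r+2d,$$
$$\gamma=\max\big\{\gamma_0,\ \min(\gamma_1,\gamma_2)\big\}.$$

**Theorem 3.** *If $k>\gamma/2$, then*
$$\lim_{h\to0}\frac{\log n^*(h)}{\log(1/h)}=\gamma.$$
*Moreover, for each $N$ there are a constant $C$ and a test with error probabilities $O(h^N)$ that uses at most $h^{-\gamma}\log^C(1/h)$ observations.*

The second assertion allows polynomially many balls to be tested simultaneously.

The exponent $\gamma_0$ is the prediction of linearization. It is the correct exponent when $\mathcal H$ is replaced by the Laplacian. Indeed, the unbiased estimator of $\int\phi(x/h)\Delta f(x)\,dx$ has standard deviation $O(h^{d/2-2-r}n^{-1/2})$, and the first step of Section A.4 gives the matching lower bound. The exponent $\gamma_1$ is the cost of detecting the wells collectively, and $\gamma_2$ is the cost of detecting a single well.

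Evaluating the formula at $\beta=0$ gives the threshold for violations of fixed size.

**Corollary 2.** *Let $\beta=0$.*

(i) *If $d=2$, then $\gamma=\max\{6+2r,\ 9/2+3r\}$, which exceeds $\gamma_0$ if and only if $r>3/2$.*

(ii) *If $d\ge3$, then $\gamma>\gamma_0$ if and only if $d+2r>4$.*

(iii) *For direct observations, $\gamma=\max\{d+4,\ 3d/2+2\}$.*

When $\gamma>\gamma_0$, inference based on linearization is invalid. Take $n=h^{-\gamma'}$ with $\gamma_0<\gamma'<\gamma$. The test for the Laplacian then detects a density that equals $1-h^\beta|x|^2$ near the origin. By the proof of Theorem 3, any test that does so also rejects, with probability tending to one, some density that is $C^\infty$ and has positive mean curvature on $B_h$.

## 6. Outlook and discussion

On the line, the constraint regularizes the densities that have to be excluded, and the nonlinear problem is asymptotically as hard as the linear one. For the mean curvature, regularization from above survives, but narrow wells remain possible and determine the rate.

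Several questions are left open. Assumption 2 cannot be dropped, but we do not claim that it is necessary for each individual operator. We have not treated nonlocal operators or severely ill-posed errors. Theorem 3 identifies the exponent but not the subpolynomial factors. Finally, the results concern statistical limits: computing $b_\pm$ is in general a nonconvex optimization problem, and we have not studied its numerical solution.

## Appendix A. Proofs of the main theorems

Auxiliary symbols are local to each proof.

### A.1. Proof of Theorem 1

**(i)** Fourier inversion gives $\mathbb E\psi_\lambda(Y_1)=\int\phi_\lambda f$. We use the empirical Bernstein inequality [11, Theorem 4]: for i.i.d. variables in $[0,1]$, with probability at least $1-\delta$, the mean exceeds the sample mean by at most
$$\sqrt{\frac{2\hat V\log(2/\delta)}n}+\frac{7\log(2/\delta)}{3(n-1)}.$$
Apply it to $\pm\psi_\lambda$, after rescaling, with $\delta=2e^{-L_\lambda}$. The error probabilities add up to $\sum_\lambda4e^{-L_\lambda}=\alpha$.

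**(ii)** Write $t=t_n$ and $a_n=a_n(t)$. Choose $j$ with $2^{-j-1}<h\le2^{-j}$, and let $l=\lfloor2^jt\rfloor$. Then
$$\phi((x-t)/h)=\phi^{[n]}(2^jx-l),$$
where $\phi^{[n]}$ is supported in $[0,2]$ and each of its derivatives is bounded uniformly in $n$. Expand $\phi^{[n]}$ in a Fourier series of period 4. For any $\eta>0$ we obtain
$$\phi^{[n]}=\phi_{k_n}+\sum_ic_{i,n}\chi e_i,\qquad\sum_i|c_{i,n}|\,i^{r+1}\le\eta,\tag{2}$$
with $k_n$ in a finite set that does not depend on $n$. The $L^1$ and $L^2$ norms of $\langle\xi\rangle^r\widehat{\chi e_i}$ are at most $Ci^r$. Hence
$$|\phi_{k_n}|_r\le(2^jh)^{1/2-r}|\phi|_r+C\eta.$$

For $\lambda=(j,l,k)$ and every $\tilde f\in\mathcal C_n$,
$$\Big|\int\phi_\lambda(\tilde f-f_n)\Big|\le D_k:=d_\lambda+\big|\bar\psi_\lambda-\mathbb E\bar\psi_\lambda\big|.$$
We have $\psi_\lambda(y)=2^{jr}\psi_{j,k}(2^jy-l)$, where
$$\hat\psi_{j,k}(\xi)=\frac{2^{-jr}\hat\phi_k(\xi)}{\varphi_\epsilon(2^j\xi)},\qquad|\hat\psi_{j,k}(\xi)|\le C\langle\xi\rangle^r|\hat\phi_k(\xi)|.$$
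For fixed $k$, the functions $\psi_{j,k}$ are uniformly bounded and converge in $L^2$ to a function of norm $A|\phi_k|_r$. Since $Kf_n\to g_0$ uniformly and $g_0$ is bounded and continuous,
$$\mathbb E\psi_\lambda^2(Y_1)=2^{j(2r-1)}\big(A^2|\phi_k|_r^2\,g_0(t)+o(1)\big).$$
Also $L_\lambda\sim\log(1/h)$ and $nh/\log(1/h)\to\infty$. Chebyshev's inequality, applied to the sample means of $\psi_\lambda$ and $\psi_\lambda^2$, gives
$$D_k\le a_nh\big((2^jh)^{r-1/2}|\phi_k|_r+o_P(1)\big).$$
For $k=2i-1$ we have $L_\lambda\le Cij$, and therefore
$$\mathbb ED_{2i-1}\le Ci^r\big(h^{1/2-r}\sqrt{ij/n}+h^{-r}ij/n\big)\le Ci^{r+1}a_nh.$$
By (2), the supremum in (ii) is at most $|\phi|_r+C\eta+o_P(1)$ plus a non-negative term with expectation at most $C\eta$. Since $\eta$ is arbitrary, (ii) follows.

**(iii)** Choose $0<\eta<1-\vartheta$ and $N>2r/\eta$. Put $\tau=h^{1-\eta}$, and take $R\asymp1/\tau$ points $s_i\in J$ at mutual distances at least $2\tau$. Let
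$$u_i=a_n(s_i)u((\cdot-s_i)/h),\qquad q_i=Ku_i/g_0.$$
For large $n$, each $f_0+u_i$ is a density. By Lemma B.1,
$$\|q_i\|_\infty\le Ca_n,\qquad\int_{|y-s_i|>\tau}|Ku_i|\le Ca_nh^{1+\eta N}.$$
Moreover $na_n^2h^{1+\eta N}\to0$. Together with Plancherel's theorem and dominated convergence, this gives, uniformly in $i\ne i'$,
$$n\int q_iq_{i'}g_0=o(1),\qquad n\int q_i^2g_0=2\big(|u|_{-r}^2+o(1)\big)\log(1/h).$$

Let $\mathcal L_i=\prod_j(1+q_i(Y_j))$. Under $f_0+u_i$, the variable $\log\mathcal L_i$ has mean $(|u|_{-r}^2+o(1))\log(1/h)$ and variance $O(\log(1/h))$. Since $\vartheta<1-\eta$, the event $\{\mathcal L_i\le R^{1-\eta}\}$ has probability tending to one under this alternative, uniformly in $i$. Consequently
$$\bar{\mathcal L}=R^{-1}\sum_i\mathcal L_i\mathbf 1\{\mathcal L_i\le R^{1-\eta}\}$$
satisfies $\mathbb E_{f_0}\bar{\mathcal L}\to1$ and
$$\mathbb E_{f_0}\bar{\mathcal L}^2\le R^{-\eta}+\max_{i\ne i'}\Big(1+\int q_iq_{i'}g_0\Big)^n\to1.$$
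So $\bar{\mathcal L}\to1$ in $L^1(\mathbb P_{f_0})$, and the average power over the $R$ alternatives is at most $\alpha+o(1)$. ∎

### A.2. Proof of Theorem 2

**(i)** Choose a test function $\phi\ge0$ and $\eta>0$ with
$$\int(p-2\eta)\phi>|\phi|_{m+r}.\tag{3}$$
Choose $\delta\in(0,1/8)$ with $\operatorname{supp}\phi\subset[3\delta,1-3\delta]$, and put $I^i=t_n+h[i\delta,1-i\delta]$. Let $\mathcal G$ be the finite set from Lemma B.2. There are events $E_n$, of probability tending to one, on which the bound in Theorem 1(ii) holds with a deterministic $o(1)$ for all functions in $\mathcal G\cup\{\phi^{(m)}\}$.

Suppose that, for infinitely many $n$, the event $E_n$ contains an outcome with $b_+\ge b_n$. Along this subsequence there are densities $\tilde f_n$ that obey these bounds and satisfy $\mathcal N\tilde f_n\ge b_n-\eta w_n$ on $I_n$. The levels $b_n$ are bounded below, so Lemma B.2 applies. With $u=\tilde f_n-f_n$, it gives
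$$e(x):=\max_{j<m}|u^{(j)}(x)|\to0\quad\text{uniformly on }I^2.$$

Let $D=\partial_mF(t_n,f_0(t_n),\dots,f_0^{(m)}(t_n))$, which is bounded away from $0$ and $\infty$. Uniformly for $x\in I^2$ and $z\to0$,
$$F\big(x,\tilde f_n(x),\dots,\tilde f_n^{(m-1)}(x),f_n^{(m)}(x)+z\big)\le\mathcal Nf_n(x)+C_1e(x)+Dz+o(|z|).$$
Choose $z$ by $Dz=w_n(p-2\eta)-2C_1e(x)$, where $p$ is evaluated at $(x-t_n)/h$. For large $n$ the right side is then smaller than $b_n-\eta w_n$. Since $F$ is monotone in its last argument, it follows that
$$Du^{(m)}\ge w_n(p-2\eta)-2C_1e\quad\text{on }I^2.\tag{4}$$

By Lemma B.2(a), there are points $x_-<x_+$, one in each component of $I^2\setminus I^3$, with $|u^{(m-1)}(x_\pm)|\le C\sigma_nh$. Let $E$ be the maximum of $|u^{(m-1)}|$ on $[x_-,x_+]$. The same lemma and integration give $e\le C(E+\sigma_nh)$ on this interval. Integrating (4) from $x_-$ to $x$ and from $x$ to $x_+$ bounds $u^{(m-1)}(x)$ from both sides:
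$$E\le C\sigma_nh+Ch(\sigma_n+E).$$
Thus $e=O(\sigma_nh)=o(w_n)$ on $I^3$. Now (4) says that
$$\operatorname{sign}(D)\,Z_n(\tilde f_n)^{(m)}\ge p-2\eta-o(1)\quad\text{on }\operatorname{supp}\phi.$$
Multiplying by $\phi$ and integrating by parts gives
$$\int(p-2\eta)\phi\le\Big|\int\phi^{(m)}Z_n(\tilde f_n)\Big|+o(1)\le|\phi|_{m+r}+o(1).$$
This contradicts (3).

**(ii)** Choose $\vartheta\in(S(p),1)$, and let $N$ be as in Theorem 1(iii). Let $\mathcal U$ be the convex set of all $u=v^{(N)}$ with $v\in C_c^\infty(\mathbb R)$ and $|u|_{-r}<\vartheta$. We claim that some $u\in\mathcal U$ satisfies $u^{(m)}>p$ on $[0,1]$.

If not, the Hahn–Banach theorem separates $\{u^{(m)}-p:u\in\mathcal U\}$ from the open cone of positive functions in $C[0,1]$. This gives a probability measure $\mu$ on $[0,1]$ with
$$\sup_{u\in\mathcal U}\int u^{(m)}d\mu\le\int p\,d\mu.$$
Every real $v$ with $\hat v\in C_c^\infty(\mathbb R\setminus\{0\})$ can be approximated by test functions in the Schwartz topology. By Plancherel's theorem, the supremum therefore equals $\vartheta|\mu|_{m+r}$. In particular $|\mu|_{m+r}$ is finite. Shrinking and mollifying $\mu$ gives $S(p)\ge\vartheta$, a contradiction.

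Take such a $u$, let $\varsigma$ be the sign of $\partial_mF$, and put
$$f_{n,t}=f_0-\varsigma a_n(t)u((\cdot-t)/h).$$
These densities converge to $f_0$ uniformly and in $C^m[0,1]$. Uniformly in $t\in J$ and $x\in[0,1]$,
$$(\mathcal Nf_{n,t}-\mathcal Nf_0)(t+hx)=-w_n(t)\big(u^{(m)}(x)+o(1)\big).$$
Theorem 1(iii), applied to $-\varsigma u$, completes the proof. ∎

### A.3. Proof of Theorem 3: the upper bound

Fix a smooth function $\pi\ge0$ that is supported in $[-1,2]^d$, is positive on $[0,1]^d$, and satisfies $\sum_{l\in\mathbb Z^d}\pi(\cdot-l)=1$. For a dyadic cube $Q=\lambda(l+[0,1]^d)$, put $\pi_Q=\pi(\cdot/\lambda-l)$, and let $Q^*$ be the concentric cube of side $3\lambda$. Let $\mathcal Q_\lambda$ be the set of cubes of side $\lambda$ with $Q^*\subset B_1$. A *block* is a set $\mathcal I$ that is either all of $\mathcal Q_\lambda$ or a single element of it, for some dyadic $\lambda\ge h^2$.

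Taylor expansion shows that $H_1$ has a subset $\mathcal A$, of cardinality at most $h^{-C}$, that is $Ch^k$-dense for the supremum norm on $B_h$. For $Q\in\mathcal Q_\lambda$ put
$$\phi_Q=(h\lambda)^{-d/2}\pi_Q(\cdot/h),\qquad\hat\psi_Q=\hat\phi_Q/\varphi_\epsilon.$$
The density of $Y_1$ is at most $\Gamma$, and the supports of the $\phi_Q$ have bounded overlap. Hence
$$\operatorname{Var}\sum_Qa_Q\psi_Q(Y_1)\le C\Big\|\sum_Qa_Q\phi_Q\Big\|_{H^r}^2\le C(h\lambda)^{-2r}\sum_Qa_Q^2.$$
The last bound is immediate for integer $r$ and follows by interpolation otherwise. Thus the covariance matrix of the sample means of the $\psi_Q$, from $n_0$ observations, is at most $v$ times the identity, where $v=C(h\lambda)^{-2r}/n_0$.

For $P\in\mathcal A$ and a block $\mathcal I$, use two disjoint subsamples of size $n_0$ to form
$$U=\sum_{Q\in\mathcal I}\Big(\bar\psi_Q^{(1)}-\int\phi_QP\Big)\Big(\bar\psi_Q^{(2)}-\int\phi_QP\Big).$$
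If the true density is $f$, then
$$\mathbb EU=D:=\sum_{Q\in\mathcal I}\Big(\int\phi_Q(f-P)\Big)^2,\qquad\operatorname{Var}U\le2vD+v^2|\mathcal I|.$$
By Chebyshev's inequality, the event $U>10v|\mathcal I|^{1/2}$ has probability at most $0.1$ if $D\le v$, and at least $0.9$ if $D\ge100v|\mathcal I|^{1/2}$.

Repeat the construction on $C\log(1/h)$ independent subsamples. Discard $P$ if, for some block, this event occurs in most repetitions. There are at most $h^{-C}$ pairs $(P,\mathcal I)$. By Hoeffding's inequality, all decisions in the two cases above are correct with probability $1-O(h^N)$. The test rejects $H_0$ if some $P\in\mathcal A$ is not discarded.

Take $n_0=\lceil h^{-\gamma}\log^C(1/h)\rceil$ with $C$ large. Under $H_1$, the nearest $P$ has $D\le Ch^{2k+d}\le v$ for all blocks, so it is retained. Under $H_0$, apply Lemma B.3 to $f$ and any $P\in\mathcal A$. Since $\int\phi_Q(f-P)=h(h\lambda)^{d/2}c_Q$, there is a block with
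$$\frac D{v|\mathcal I|^{1/2}}\ge c\,n_0h^{2+d+2r}\,\frac{\lambda^{2r+d}}{|\mathcal I|^{1/2}}\sum_{Q\in\mathcal I}c_Q^2\ge100.$$
So every $P$ is discarded. ∎

### A.4. Proof of Theorem 3: the lower bound

Put $\delta=h^\beta$ and fix a small $c_0>0$. Let $f\le1$ be a density with $f=1-\delta|x|^2\ge1/2$ on $B_{c_0}$. Then $f\in H_1$, and $g=Kf\ge c$ on $B_{c_0/2}$ by Lemma B.1. Bounded functions $u$ supported in $B_{c_0}$ satisfy $|Ku|\le2\|u\|_\infty g$. Put
$$\langle u,u'\rangle_g=\int\frac{Ku\,Ku'}g.$$
Suppose that $u$ is random with $f+u\in H_0$, and let $u'$ be an independent copy. The $\chi^2$ divergence of the corresponding mixture from the law of the sample under $f$ is
$$\mathbb E\big(1+\langle u,u'\rangle_g\big)^n-1\le\mathbb E\exp\big(n\langle u,u'\rangle_g\big)-1.\tag{5}$$
It suffices to make this tend to zero.

**Step 1: The exponent $\gamma_0$.** Take $N>2r$ and $v=\partial_1^Nv_0$ with $v_0\in C_c^\infty$, such that $v=|x|^2$ on $B_1$. Let $u=2\delta h^2v(\cdot/h)$. Then $f+u$ is convex on $B_h$ and belongs to $H_0$. Plancherel's theorem and Lemma B.1 give $\langle u,u\rangle_g\le Ch^{\gamma_0}$. Hence $n^*\ge ch^{-\gamma_0}$.

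**Step 2: Random wells.** Suppose now that $\gamma>\gamma_0$. If $\theta>0$, then
$$0<\gamma_1-\gamma_0=2r+d/2-(2+\beta)(2-\theta).$$
Since $2-\theta\ge(2r+d/2)/d$, this forces $2+\beta<d$. For small $\eta>0$ put
$$\rho=h^{2-2\eta},\qquad M=\begin{cases}h^{2+\beta-\eta},&\theta>0,\\h^{1+\eta},&\theta\le0,\end{cases}\qquad\ell=\rho M^{-1/d},\qquad L=h^{-\eta}\ell.$$
Then $\rho\ll\ell\ll L\ll h$ and $\delta h^2\ll M\ll h$. Let $V$ be the well of Lemma B.4. Below, the constant $C$ in an exponent does not depend on $\eta$. A quantity is *negligible* if it is $O(h^N)$ for every $N$, uniformly in the random choices.

Let $\omega_j$, $j\in\mathbb Z^d$, be independent and uniform on $[0,1]^d$. Take $\chi\in C_c^\infty(\mathbb R^d)$ with $\chi=1$ on $[0,1]^d$, and set
$$\Psi(x)=x/\ell+\sum_j\chi(x/L-j)\,\omega_j.$$
Since $\ell D\Psi=I+O(h^\eta)$, the map $\Psi$ is a diffeomorphism, and the points of $\Psi^{-1}(\mathbb Z^d)$ are at least $\ell/2$ apart. For every $x$, the vector $\Psi(x)$ is uniform modulo $\mathbb Z^d$, because some $\omega_j$ has coefficient one. Define
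$$J(x)=2\Big(1+\frac{|x|^2}{h^2}\Big),\qquad m_z=\frac{J(z)}{\det(\ell D\Psi(z))},\qquad\nu=\sum_{z\in\Psi^{-1}(\mathbb Z^d)}m_z\delta_z.$$
We have $1\le m_z\le21$ on $B_{3h}$. For test functions $\psi$, Poisson summation gives
$$\int\psi\,d\nu=\ell^{-d}\sum_{l\in\mathbb Z^d}\int\psi(x)J(x)e^{2\pi il\cdot\Psi(x)}dx.\tag{6}$$
In particular, $\mathbb E\nu=\ell^{-d}J\,dx$.

Let $\pi_j=\pi(\cdot/L-j)$, and keep only those $j$ for which $\Omega_j=\operatorname{supp}\pi_j$ meets $B_{2h}$. Put $\mu_j=\pi_j(\nu-\mathbb E\nu)$. Then
$$\int\psi\,d\mu_j\text{ is negligible whenever }|\partial^{\mathbf k}\psi|\le C_{\mathbf k}L^{-|\mathbf k|}\text{ on }\Omega_j\text{ for all }\mathbf k.\tag{7}$$
To see this, apply (6) to $\psi\pi_j$ and substitute $y=\Psi(x)$. Each $y$-derivative of the amplitude gains a factor $\ell/L=h^\eta$. Repeated integration by parts makes the sum over $l\ne0$ negligible.

Fix a bounded density $f_1$ supported in $B_{c_0}\setminus B_{c_0/2}$, and put
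$$u_j=V*\mu_j-\Big(\int V*\mu_j\Big)f_1,\qquad u=\sum_ju_j.$$
The coefficient of $f_1$ is negligible by (7). By the bounds on $V$, the function $f+u$ is a density bounded by $\Gamma$. Since $V$ is radial and $J$ is quadratic, on $B_h$ we have
$$f+u=\text{const}+\frac\Lambda2|x|^2+\sum_zm_zV(x-z),\qquad\Lambda=\frac{4\|V\|_1}{\ell^dh^2}-2\delta\asymp\frac M{h^2}.$$
The wells have disjoint supports, so Lemma B.4 shows that $f+u\in H_0$.

**Step 3: The divergence.** Define $t\in L^2$ by
$$\hat t=\hat V\,\overline{\varphi_\epsilon}\,\mathbf 1\{|\xi|>1/L\}.$$
Applying (7) to $\psi(x)=e^{-i\xi\cdot x}$ with $|\xi|\le1/L$ shows that $\|K(V*\mu_j)-t*\mu_j\|_2$ is negligible. By (7) and Lemma B.1(a), the integral of $|K(V*\mu_j)|$ over the points at distance more than $L$ from $\Omega_j$ is also negligible.

Recall that $|Ku_j|\le Cg$. It follows that $\langle u_j,u'_{j'}\rangle_g$ is negligible unless $|j-j'|\le C$. For these *near pairs* it equals, up to a negligible term,
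$$W_{jj'}=\int(t*\mu_j)\,G\,(t*\mu'_{j'}),\qquad G=\mathbf 1_{B_{c_0/2}}/g\le C.$$

We have $|\hat V|\le C\rho^d$ and $\|V\|_2^2\le C\rho^d$. Splitting the integral at $|\xi|=1/\rho$ gives
$$\|\hat t\|_p^p\le h^{-C\eta}\rho^{pd}\max\{\ell^{pr-d},\rho^{pr-d}\},\qquad p=2,4.\tag{8}$$
Also $\nu(\Omega_j)\le Ch^{-d\eta}$, so the Cauchy–Schwarz inequality gives, for any $\psi$,
$$\mathbb E\Big(\int\psi\,d\mu_j\Big)^2\le Ch^{-d\eta}\ell^{-d}\int_{\Omega_j}\psi^2.$$
Apply this to both variables in $W_{jj'}$. With $t_z=t(\cdot-z)$ and $\Omega=\Omega_j\cup\Omega_{j'}$,
$$\mathbb EW_{jj'}^2\le h^{-C\eta}\ell^{-2d}\iint_{\Omega\times\Omega}\Big(\int t_zGt_{z'}\Big)^2dz\,dz'\le h^{-C\eta}\ell^{-2d}L^d\|\hat t\|_4^4.$$
In the last step we replaced $G$ by its upper bound. This is allowed because the Hilbert–Schmidt norm is monotone on positive operators.

There are $O((h/L)^d)$ near pairs. By (8) and $M=(\rho/\ell)^d$,
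$$\sum_{\text{near}}\mathbb EW_{jj'}^2\le h^{-C\eta}h^d\ell^{-2d}\rho^{4d}\max\{\ell^{4r-d},\rho^{4r-d}\}=h^{-C\eta}h^d\rho^{d+4r}M^{2\theta}\le h^{2\gamma_1-C\eta}.\tag{9}$$
Furthermore,
$$|W_{jj'}|\le h^{-C\eta}\|\hat t\|_2^2\le h^{\min(\gamma_1,\gamma_2)-C\eta}.\tag{10}$$
For $r\le d/2$, this follows from (8) with the exponent $\gamma_2$. For $r>d/2$, the square of $\rho^{2d}\ell^{2r-d}$ is at most the second expression in (9), because $\ell\le h$.

Let $n\le h^{-\gamma+C'\eta}$ with $C'$ large. For near pairs, the variables $X_{jj'}=n\langle u_j,u'_{j'}\rangle_g$ are centered. By (10) they are uniformly $o(1)$, and by (9), $\sum\mathbb EX_{jj'}^2=o(1)$. Each $u_j$ depends only on the $\omega_i$ with $|i-j|\le C$. So the near pairs split into a bounded number of classes, each consisting of independent variables.

For centered $X$ with $|X|\le1$ we have $\mathbb Ee^X\le\exp(\mathbb EX^2)$. Together with Hölder's inequality over the classes, this gives
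$$\mathbb E\exp\Big(\sum_{\text{near}}X_{jj'}\Big)\le\exp\Big(C\sum_{\text{near}}\mathbb EX_{jj'}^2\Big)\to1.$$
The other pairs contribute a negligible amount, so (5) tends to zero. Since $\eta$ is arbitrary, the theorem follows. ∎

## Appendix B. Technical results for the proofs of the main theorems

**Lemma B.1.**

(a) *Outside the origin, $P_\epsilon$ has a smooth density $f_\epsilon$ with $|\partial^{\mathbf k}f_\epsilon(x)|\le C_{\mathbf k}|x|^{-d-|\mathbf k|}\langle x\rangle^{-d-1}$. The origin belongs to the support of $P_\epsilon$.*

(b) *If $|u|\le af$, then $|Ku|\le aKf$.*

(c) *Let $u=(\partial_1^Nv)((\cdot-t)/h)$ with $v\in C_c^\infty$ and $N\ge1$. For $\tau\ge Ch$,*
$$\int_{|y-t|>\tau}|Ku|\le Ch^d(h/\tau)^N.$$

*Proof.* The bound in (a) is the kernel estimate for symbols of order zero [17, Chapter VI, §4, Proposition 1]. That estimate also gives rapid decay of all derivatives at infinity. If the origin were not in the support, $P_\epsilon$ would thus have a Schwartz density, contradicting the lower bound on $|\varphi_\epsilon|$. Part (b) holds because $K$ preserves positivity. For (c), move the $N$ derivatives onto $f_\epsilon$ and use (a). ∎

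The next lemma is the regularization property described in Section 1.2.

**Lemma B.2.** *Work in the setting of Theorem 2 under Assumption 2. Let $\delta\in(0,1/8)$ and $I^i=t_n+h[i\delta,1-i\delta]$. There is a finite set $\mathcal G\subset C_c^\infty(0,1)$ with the following property. Suppose that the densities $\tilde f_n$ are positive and $C^m$ on $I_n$, that $\mathcal N\tilde f_n\ge b$ on $I_n$ for a fixed $b$, and that $\int\phi Z_n(\tilde f_n)=O(1)$ for all $\phi\in\mathcal G$. Then $u=\tilde f_n-f_n$ satisfies:*

(a) *every subinterval of $I_n$ of length $\delta h$ contains, for each $j<m$, a point where $|u^{(j)}|\le C\sigma_nh^{m-j}$;*

(b) *$\max_{j<m}|u^{(j)}|\to0$ uniformly on $I^2$.*

*Proof.* Let $\mathcal G$ contain non-negative functions with integral one and disjoint supports, such that every subinterval of $[0,1]$ of length $\delta$ contains $m$ of the supports. Add one non-negative test function that equals one on $[\delta,1-\delta]$.

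By the mean value theorem, each of the disjoint supports, mapped to $I_n$, contains a point with $|u|\le Ca_n=C\sigma_nh^m$. These points are at least $ch$ apart. The mean value theorem for divided differences gives (a).

*Proof of (b) under (N1).* Put $\tilde y=T\circ\tilde f_n$ and $y=T\circ f_n$. At the points just found, $|\tilde y-y|\le Ca_n$. So (a) also holds for $\tilde y-y$. Choose $x_-<x_+$, one in each component of $I^1\setminus I^2$, with
$$\tilde y^{(m-1)}(x_\pm)=y^{(m-1)}(t_n)+o(1).$$
Let $\Xi(z)=\int_0^z\Theta(z')^{-1}dz'$. By (N1), the function $\Xi(\tilde y^{(m-1)}(x))+x$ is nondecreasing. Hence
$$\Xi(\tilde y^{(m-1)})=\Xi(y^{(m-1)}(t_n))+o(1)\quad\text{on }[x_-,x_+].$$
The numbers $y^{(m-1)}(t_n)$ are bounded, and $\Xi$ is continuous and strictly increasing. So $(\tilde y-y)^{(m-1)}\to0$ uniformly on this interval. The lower derivatives follow from (a) by integration. Applying $T^{-1}$ gives (b).

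*Proof of (b) under (N2).* Choose $x_\pm$ in the same components with $|u^{(m-1)}(x_\pm)|\le Ch$. All norms below refer to $[x_-,x_+]$. Put $R=\|u^{(m)}\|_1+h$. By (a) and integration,
$$\|u^{(j)}\|_\infty\le Ch^{m-1-j}R\quad(j<m),\qquad\|u\|_1\le Ch^mR.\tag{11}$$
Since $\tilde f_n\ge0$, the last function in $\mathcal G$ gives $\|u\|_1\le Ch$.

On an interval of length comparable to $h$, the interpolation inequality [13] reads
$$\|u^{(j)}\|_1\le C\big(\|u\|_1^{1-j/m}\|u^{(m)}\|_1^{j/m}+h^{-j}\|u\|_1\big).$$
We also have $\|u^{(j)}\|_\infty\le\|u^{(j+1)}\|_1+Ch^{-1}\|u^{(j)}\|_1$. Combining these with (11) yields, for $j<m$,
$$\|u^{(j)}\|_1\le C\|u\|_1^{1-j/m}R^{j/m},\qquad\|u^{(j)}\|_\infty\le C\|u\|_1^{1-(j+1)/m}R^{(j+1)/m}.$$
With $p_j=(m+1)/(j+1)>1$, it follows that
$$\int|u^{(j)}|^{p_j}\le\|u^{(j)}\|_\infty^{p_j-1}\|u^{(j)}\|_1\le C\|u\|_1^{p_j-1}R=o(R).$$
By (N2), $\varsigma u^{(m)}\ge-C(1+\sum_j|u^{(j)}|^{p_j})$. Therefore
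$$R\le h+\big|u^{(m-1)}(x_+)-u^{(m-1)}(x_-)\big|+2\int(\varsigma u^{(m)})_-\le Ch+o(R).$$
So $R\le Ch$, and (11) gives (b). ∎

The next lemma shows that a density of non-negative mean curvature differs visibly from the alternative at some scale. We write $a\preceq b$ for $a\le C\log^C(1/h)\,b$, and $a\simeq b$ if both $a\preceq b$ and $b\preceq a$. The constants depend only on $d,r,\beta,\Gamma$. Blocks were defined in Section A.3.

**Lemma B.3.** *Let $\tilde f\in H_0$ and $f\in H_1$. Put $u(x)=(\tilde f-f)(hx)/h$, and $c_Q=\lambda^{-d}\int\pi_Qu$ for $Q\in\mathcal Q_\lambda$. For small $h$ there is a block $\mathcal I\subset\mathcal Q_\lambda$ such that*
$$\mathcal E(\mathcal I):=\frac{\lambda^{2r+d}}{|\mathcal I|^{1/2}}\sum_{Q\in\mathcal I}c_Q^2\succeq h^{\gamma-2-d-2r}.$$

*Proof.* Let $\mathbf a(p)=p/\sqrt{1+|p|^2}$, and define
$$\mathbf A(x)=\mathbf a(\nabla\tilde f(hx))-\mathbf a(\nabla f(hx)),\qquad\mathsf m=\min(1,|\nabla u|).$$
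Since $\nabla f$ is bounded, on $B_1$ we have
$$\operatorname{div}\mathbf A\ge h^{1+\beta},\qquad|\mathbf A|\le2\mathsf m,\qquad\mathbf A\cdot\nabla u\ge c\,\mathsf m|\nabla u|,\qquad|u|\le\Gamma/h.\tag{12}$$
For the third inequality, integrate the positive definite matrix $D\mathbf a$ along the segment between the two gradients, and keep only an initial part of length $\mathsf m$.

*Step 1: Choice of a ball.* Let
$$M(R)=\int_{B_R}\mathsf m+\max_{B_R}u_+.$$
Testing (12) against a fixed cutoff function gives $M(1/4)\ge ch^{1+\beta}$. Also $M(1)\le C/h$. By the pigeonhole principle, with $\tau=c/\log(1/h)$, there is an $R\in[1/4,1/2]$ such that $M(R+4\tau)\le2M(R)$.

Write $M=M(R)$ and $B^i=B_{R+i\tau}$. Then $u\le2M$ on $B^4$, and $\int_{B^4}\mathsf m\le C\min(1,M)$. Let $T:\mathbb R\to[0,1]$ be nondecreasing and Lipschitz. Test (12) against $\zeta T(u)$, where $\zeta$ is a cutoff function between $B^3$ and $B^4$. This gives
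$$\int_{B^3}T'(u)\,\mathsf m|\nabla u|\preceq\min(1,M).\tag{13}$$

*Step 2: We show that $\int_{B^1}|u|\succeq M$.* Suppose first that $\int_{B^0}\mathsf m\ge M/2$. Use (13) with $T'(v)$ proportional to $(|v|+h^{2+\beta})^{-1}$ on $|v|\le\Gamma/h$. The normalization costs one logarithm. By the Cauchy–Schwarz inequality,
$$\frac{M^2}4\le\int_{B^0}\frac{\mathsf m^2}{|u|+h^{2+\beta}}\int_{B^0}\big(|u|+h^{2+\beta}\big)\preceq M\Big(\int_{B^0}|u|+hM\Big).$$
This proves the claim in the first case.

Otherwise $u(x_0)\ge M/2$ for some $x_0\in B^0$. For $0<t\le M/2$ and $|x-x_0|\le\tau$, put
$$w_t=\big(u-M/2+t-2M|x-x_0|/\tau\big)_+.$$
This function is positive at $x_0$, vanishes on the boundary of its domain, and is at most $u_+$. Testing (12) against it gives
$$\int_{\{w_t>0\}}\mathsf m\,(|\nabla u|-\kappa_1)\le0,\qquad\kappa_1=CM/\tau.$$
For all $z\ge0$ we have $\min(1,z)(z-\kappa_1)\ge\min(1,\kappa_1)(z-\kappa_1)$. Hence
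$$\int|\nabla w_t|\le C\kappa_1|\{w_t>0\}|.$$
The function $y(t)=\int w_t$ is positive and convex, with $y'(t)=|\{w_t>0\}|$ almost everywhere. Sobolev's inequality gives $y\le C\kappa_1(y')^{1+1/d}$. Integrating this differential inequality yields
$$y(M/2)\ge c\kappa_1^{-d}M^{d+1}\ge cM\tau^d,$$
which proves the claim in the second case.

*Step 3: Reduction to deep levels.* If some cube of side $\lambda\succeq1$ has $|c_Q|\succeq M$, we are done, because then
$$\mathcal E(\{Q\})\succeq h^{2+2\beta}=h^{\gamma_0-2-d-2r}.$$
We call this the *coarse case*.

Fix a dyadic $\lambda_0\asymp\tau$ with $\operatorname{diam}Q^*\le\tau/2$ for cubes of side $\lambda_0$. Sums of the corresponding $\pi_Q$ give functions $\zeta_i$ with $\mathbf 1_{B^i}\le\zeta_i\le\mathbf 1_{B^{i+1}}$. If $\int_{B^2}u_-\le\frac14\int_{B^1}|u|$, then $\int\zeta_1u\succeq M$. If $\int_{B^3}u_-\ge3|B_1|M$, then $\int\zeta_3u\le-|B_1|M$. Both situations lead to the coarse case. So we may assume that
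$$M\preceq\int_{B^2}u_-\le\int_{B^3}u_-\le CM.$$
By the layer cake formula, there is a level $s$ with
$$M\preceq s\le\Gamma/h,\qquad|B^2\cap\{u<-2s\}|\succeq M/s.$$
Markov's inequality gives $|B^3\cap\{u<-s\}|\le CM/s$.

*Step 4: The wells cannot be too narrow.* Put
$$w=\min\{1,(u_--s)_+/s\},\qquad\vartheta=\min(1,s),\qquad\bar s=\max(1,s),\qquad\bar M=\max(1,M).$$
We have $|\nabla u|\le\mathsf m|\nabla u|/\vartheta+\vartheta$. Apply (13) with $T(u)=1-w$ to obtain
$$\int_{B^3}|\nabla w|\preceq\frac{\min(1,M)}\vartheta+\frac{\vartheta M}{s^2}\preceq\frac Ms\cdot\frac{\bar s}{\bar M}.$$
On the other hand, $\int_{B^2}w\succeq M/s$.

Consider the cubes $Q$ of dyadic side $\rho\le\lambda_0$ that meet $B^2$. Call $Q$ *deep* if $u<-s$ on $Q^*$ outside a set of relative measure
$$\kappa_0=\frac{3^{-d}s}{2s+4M}\succeq1.$$
Since $u\le2M$, a deep cube has $c_Q\le-s/2$. Moreover, $u<-s$ on at least half of such a cube.

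If $Q$ is not deep, then $w$ vanishes on a fraction at least $\kappa_0$ of $Q^*$. Poincaré's inequality then gives
$$\int_Qw\le C\kappa_0^{-1}\rho\int_{Q^*}|\nabla w|.$$
We can therefore choose $\rho\simeq\bar M/\bar s$ so that these cubes carry at most half of $\int_{B^2}w$. The number $N$ of deep cubes then satisfies
$$N\rho^d\succeq M/s.$$
Also $\rho\succeq h$, so $\rho\ge h^2$ for small $h$.

*Step 5: Choice of the scale.* If $s\le1$, then $\rho\succeq1$, and a deep cube gives the coarse case. So let $s>1$, in which case $\rho\simeq\bar M/s$.

Call a dyadic $\lambda\in[\rho,\lambda_0]$ *admissible* if $\lambda=\rho$ or $M\lambda^d\le c_1s\rho^d$, where $c_1$ is a small constant. For such $\lambda$, let $Q'$ be a cube of side $\lambda$ containing $N_{Q'}\ge1$ deep cubes. Since $u\le2M$ and $\pi_{Q'}\ge c$ on $Q'$,
$$c_{Q'}\le-cs(\rho/\lambda)^dN_{Q'}.\tag{14}$$
Squaring and summing over $Q'$ gives
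$$\mathcal E(\mathcal Q_\lambda)\succeq sM\rho^d\lambda^{2r-d/2}.\tag{15}$$

Let $\ell=\rho(s/M)^{1/d}$. If $\ell>1$, there is an admissible $\lambda\succeq1$, and (14) gives the coarse case. If $\ell\le1$, there is an admissible $\lambda\simeq\ell$. Put $\kappa=2r+d/2$, and note that $\kappa+\theta\ge2$. Using the better of the scales $\rho$ and $\ell$ in (15), we find
$$\mathcal E(\mathcal Q_\lambda)\succeq M^2(s/M)^{2-\theta}\rho^\kappa\simeq M^\theta\bar M^\kappa s^{2-\theta-\kappa}\succeq h^{(1+\beta)\theta_++\kappa+\theta-2}=h^{\gamma_1-2-d-2r}.$$
Here we used $M\ge ch^{1+\beta}$ and $s\le\Gamma/h$. Finally, a single deep cube has
$$\mathcal E(\{Q\})\succeq\rho^{2r+d}s^2\succeq s^{2-2r-d}\succeq h^{\gamma_2-2-d-2r}.$$
The better of these two blocks proves the lemma. ∎

It remains to construct the well.

**Lemma B.4.** *Let $\eta,\rho,\ell,M$ be as in Section A.4. For small $h$ there is a smooth radial function $V$, supported in $B_{\ell/5}$, with $-1/100\le V\le0$ and $\|V\|_1\asymp\rho^d$, that has the following property. If $\Lambda\asymp M/h^2$, $1\le m\le21$ and $z\in\mathbb R^d$, then*
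$$\tilde f(x)=\frac\Lambda2|x|^2+mV(x-z)$$
*has positive mean curvature on $B_h$.*

*Proof.* Put $q=d-1-\eta$, $S=1/(300\rho)$ and $\sigma_*=S/\sqrt{1+S^2}$. Rounding the corner of $\min\{\sigma_*s^q,\rho^q\}$ from below gives a smooth function $\sigma:(0,\infty)\to(0,\sigma_*]$ such that

- $s^q\sigma(s)$ is nondecreasing,
- $\sigma(s)=\sigma_*$ for $s\le\rho/2$,
- $\sigma(s)=(\rho/s)^q$ for $s\ge2\rho$.

Let $\chi_1$ be smooth and nondecreasing, equal to $0$ near the origin and to $1$ on $[1/4,\infty)$. Let $\chi_2$ be smooth and nonincreasing, equal to $1$ on $[0,1/8]$ and to $0$ on $[1/5,\infty)$. As a function of the radius, define $V$ by $V(\ell)=0$ and
$$V'(s)=\chi_1(s/\rho)\,\chi_2(s/\ell)\,\frac{\sigma(s)}{\sqrt{1-\sigma(s)^2}}.$$

Then $V'\le S$ everywhere, $V'=S$ on $[\rho/4,\rho/2]$, and $V'\le C(\rho/s)^q$ for $s\ge2\rho$. So $\|V\|_\infty\le2\rho S+C\ell\le1/100$. Since $\|V\|_1$ is a constant multiple of $\int V'(s)s^dds$, and $\ell/\rho\le1/h$,
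$$c\rho^d\le\|V\|_1\le C\rho^d\big(1+(\ell/\rho)^\eta\ell^2/\rho\big)\le C\rho^d.$$

We claim that
$$-V''\le\frac qsV'(1+V'^2)+Ce,\qquad e=\frac{(\rho/\ell)^q}\ell\le h^\eta\frac M{h^2}.\tag{16}$$
For $s\le\rho/2$ we have $V''\ge0$. On $[\rho/2,\ell/8]$, the inequality without the term $Ce$ is equivalent to the monotonicity of $s^q\sigma$. For $s\ge\ell/8$ we have $|V''|\le Ce$.

The mean curvature of $\tilde f$ has the sign of $\operatorname{tr}(PD^2\tilde f)$, where
$$P=I-\frac{\nabla\tilde f\,\nabla\tilde f^{\top}}{1+|\nabla\tilde f|^2}.$$
At $x=z$ the function $V(\cdot-z)$ is locally constant, so assume $x\ne z$. Put $s=|x-z|$ and $\omega=(x-z)/s$. Then $\nabla\tilde f=mV'\omega+\Lambda x$, and $|\Lambda x|\le CM/h\to0$ on $B_h$. Consequently, uniformly on $B_h$,
$$\omega^{\top}P\omega=\frac{1+o(1)}{1+m^2V'^2},\qquad\operatorname{tr}P-\omega^{\top}P\omega\ge d-1-o(1).$$
Since $m\ge1$, inequality (16) gives
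$$\begin{aligned}\operatorname{tr}(PD^2\tilde f)&=\Lambda\operatorname{tr}P+mV''\,\omega^{\top}P\omega+\frac{mV'}s\big(\operatorname{tr}P-\omega^{\top}P\omega\big)\\&\ge(d-1)\Lambda+\frac{mV'}s\big(d-1-q-o(1)\big)-Ce.\end{aligned}$$
This is positive for small $h$, because $d-1-q=\eta>0$ and $e=o(\Lambda)$. ∎
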